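\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\lcf{\lbrack\!\lbrack}
\def\rcf{\rbrack\!\rbrack}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Singular reduction of symplectic-like Lie algebroids]{Singular reduction of symplectic-like Lie algebroids and its application to canonical covers}
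\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Marsden--Weinstein reduction of symplectic-like Lie algebroids to all proper Hamiltonian actions and all momentum values. A normal form around an arbitrary orbit shows that the reduced space has a locally finite partition into pieces, each of which is locally a closed union of leaves of a symplectic-like Lie algebroid. The literal analogue of the Sjamaar--Lerman stratification theorem is false, since any closed subset of a manifold is a reduced space. We characterize the algebroids for which it holds on all open subsets of all Cartesian powers. They include the transitive algebroids and those with generically bijective anchor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let a Lie group $G$ act properly on a symplectic manifold $M$, with equivariant momentum map $J:M\to\g^*$. If the isotropy group $G_\mu$ of $\mu\in\g^*$ acts freely on $J^{-1}(\mu)$, then
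$$M_\mu=J^{-1}(\mu)/G_\mu$$
is a symplectic manifold \cite{MW}. Without freeness, the orbit types give a Whitney stratification of $M_\mu$ by symplectic manifolds. This is the theorem of Sjamaar and Lerman \cite{SL}, extended to proper actions in \cite{BL,OR}. Its proof rests on the normal form of Marle \cite{Marle} and Guillemin and Sternberg \cite{GS}.

A symplectic-like (or symplectic) Lie algebroid is a Lie algebroid $A\to M$, with anchor $\rho$, together with a closed nondegenerate section $\Omega$ of $\wedge^2A^*$. A Hamiltonian action on it is generated by sections $\psi(\xi)$, $\xi\in\g$, such that $i_{\psi(\xi)}\Omega=d^AJ_\xi$. Marrero, Padr\'on and Rodr\'{\i}guez-Olmos \cite[Theorem 3.11]{MPR} proved that $M_\mu$ is the base of a reduced symplectic-like Lie algebroid under the following hypotheses:

\noindent$\bullet$ $\mu$ is a regular value of $J$;

\noindent$\bullet$ $TJ\circ\rho$ has constant rank along $J^{-1}(\mu)$;

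\noindent$\bullet$ $G_\mu$ acts freely and properly on $J^{-1}(\mu)$.

Here we assume only that $G$ acts properly on $M$. The rest of this section describes the results and their relation to earlier work.

\subsection{A normal form for symplectic-like Lie algebroids}
Let $x\in J^{-1}(\mu)$ have isotropy group $H$. In contrast with the case $A=TM$, the ideal $\n=\{\xi:\psi(\xi)(x)=0\}$ of $\h$ may be smaller than $\h$. Write $\h=\n\oplus\fl$ and $\g_\mu=\h\oplus\m$. Theorem \ref{normal} gives a model for $A$, $\Omega$, $\psi$ and $J$ around the orbit of $x$. Its base is open in $G\times_H(\m^*\times V\times\fl^*\times W)$, where $V$ and $W$ are representations of $H$ and $V$ is symplectic. Its momentum map is
$$J[g,\nu,v,\lambda,w]=Coad_g\big(\mu+\nu+J_V(v)+\lambda+c(\lambda,w)\big).$$
The $\n^*$-valued term $c$, which we call the residual momentum map, has no classical counterpart.

The proof is a Moser argument, a method developed for Lie algebroids in \cite{LLSS} and the works cited there. Its first step is a variant of the splitting theorems around transversals of \cite{BLM,FM1}. Related normal forms are known for free Hamiltonian actions on Poisson manifolds \cite{FM2} and for $b^m$-symplectic manifolds \cite{MM}.

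\subsection{Singular reduction for symplectic-like Lie algebroids}
Theorem \ref{main} is the reduction theorem for arbitrary proper actions and arbitrary $\mu$. It partitions $M_\mu$ according to the orbit type and one further integer. Each piece carries a reduced algebroid, which is locally the restriction of a symplectic-like Lie algebroid to a closed union of leaves.

One would like $M_\mu$ to be Whitney stratified by orbit types, with an ordinary symplectic-like Lie algebroid on each stratum. This is false in general. Every closed subset of a manifold occurs as $M_0$ for $G=SO(3)$ (Example \ref{closed}). Theorem \ref{tame} proves the stratification when the residual momentum maps are submersions onto vector subspaces. Theorem \ref{rigid} gives a necessary and sufficient condition on $(A,\Omega)$ for the full statement to hold for all actions on open subsets of the powers of $A$. In particular (Corollary \ref{cases}), the full statement holds:

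\noindent$\bullet$ for every $\mu$, if $\rho$ is surjective;

\noindent$\bullet$ for every $\mu$, if $\rho$ is bijective over a dense set, as happens for log symplectic manifolds with normal crossings and for $b^m$-, elliptic and scattering symplectic manifolds;

\noindent$\bullet$ for almost every $\mu$, if $\rho$ is injective over a dense set.

The closest earlier result is due to Brieva, Dancer and Miranda \cite[Theorem 10]{BDM}. They stratify the reduction at $\mu=0$ of a $b^m$-symplectic manifold by a compact connected group with smooth momentum map, provided that the action is free where the level set meets the critical hypersurface. Corollary \ref{bm} removes this freeness hypothesis and allows proper actions and any $\mu$. Lin, Loizides, Sjamaar and Song \cite{LLSS} extended the regular reduction of \cite{MPR} in another direction, by allowing more general targets for $J$. Momentum maps with poles, which are studied in \cite{BDM,LLSS,MM}, are not considered here. The whole orbit space of a proper Poisson action was stratified in \cite{FOR}. In presymplectic geometry, the cleanness condition of \cite{LS} plays a role comparable to our conditions on $c$.

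\subsection{Singular reduction for canonical covers}
The analogue of a cotangent bundle in this setting is the canonical cover ${\mathcal T}^AA^*$ of the linear Poisson structure on $A^*$. Theorem \ref{cover} shows that its reduction is stratified at every $\mu$ when the anchor of $A$ is surjective, or injective over a dense set. Example \ref{planes} shows that surjectivity over a dense set is not enough, even for polynomial data.

\section{Lie algebroids}

\subsection{Flows and saturated sets}
Let $(A,\lcf\cdot,\cdot\rcf,\rho)$ be a Lie algebroid over $M$. We write $d^A$, or just $d$, for its differential, and $T$ for the ordinary derivative of a map. If a submanifold $S$ is transverse to the anchor, then $A_S=\rho^{-1}(TS)$ is a Lie subalgebroid over $S$.

The complete lift $X^c$ of a section $X$, possibly time dependent, has a flow $\varphi_t$ by Lie algebroid automorphisms. It covers the flow of $\rho(X)$, exists as long as the latter does, and satisfies
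\begin{equation}\label{flow}
\frac{d}{dt}\varphi_t^*\alpha=\varphi_t^*(i_Xd\alpha+di_X\alpha),\qquad
\frac{d}{dt}\varphi_t^*X'=\varphi_t^*\lcf X,X'\rcf .
\end{equation}
Suppose that $X$ is time independent and vanishes at $x$, with derivative $D:T_xM\to A_x$. The coordinate expression of $X^c$ (see \cite[Section 2]{MPR}) shows that the flow acts by
\begin{equation}\label{linear}
\exp(tD\rho_x)\ \text{ on }A_x,\qquad \exp(t\rho_xD)\ \text{ on }T_xM.
\end{equation}

\begin{lemma}\label{leibniz}
Let $C\subset M$, and let $X_1,X_2$ be sections such that the integral curves of $\rho(X_i)$ starting in $C$ stay in $C$ for small time. If the sections $U_1,U_2$ vanish on $C$, then $\lcf X_1+U_1,X_2+U_2\rcf=\lcf X_1,X_2\rcf$ on $C$.
\end{lemma}

\begin{proof}
Expand $U_1,U_2$ in a local frame. Their coefficients vanish on $C$, and so do the derivatives of these coefficients along $\rho(X_i)$ and $\rho(U_i)$. Now apply the Leibniz rule.
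\end{proof}

A subset $C$ is {\it saturated} if it is invariant under the flows of all the vector fields $\rho(X)$, that is, if it is a union of leaves. By Lemma \ref{leibniz}, the bracket and the anchor then restrict to $A|_C$. Here a function or section over $C$ is called smooth if it locally extends to a smooth one over $M$.

\begin{definition}
Consider a family of vector spaces over a topological space, with sheaves of smooth functions and smooth sections, a bracket of sections, an action of sections on functions, and a $2$-section. It is a {\it laminated symplectic-like Lie algebroid} if it is locally isomorphic to the restriction of a symplectic-like Lie algebroid to a closed saturated set $C$.
\end{definition}

When the sets $C$ are submanifolds, this is an ordinary symplectic-like Lie algebroid.

Let $(A,\Omega)$ be symplectic-like. The Hamiltonian section of a function $f$ is defined by $i_{\cH_f}\Omega=d^Af$. A section $X$ is {\it central} if $X^c=0$, that is, if $\rho(X)=0$ and $X$ commutes with all sections. A function $f$ is {\it central} if $\cH_f$ is central. For instance, every {\it first integral} (a function with $d^Af=0$) is central.

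\begin{lemma}\label{central}
If $f$ is central, the closed sets $\{d^Af=0\}$ and $\{f=0,\ d^Af=0\}$ are saturated.
\end{lemma}

\begin{proof}
By \eqref{flow}, the flow of every section preserves $\cH_f$, and hence its zero set. Along an integral curve of $\rho(X)$ contained in this set, $f$ is constant.
\end{proof}

\subsection{Actions by complete lifts}
An action $\Phi$ of $G$ on $A$ by Lie algebroid automorphisms is an {\it action by complete lifts} if it comes with a linear map $\psi:\g\to\Gamma(A)$ such that
$$\xi_A=\psi(\xi)^c,\qquad \Phi_g(\psi_x(\xi))=\psi_{gx}(Ad_g\xi),$$
where $\psi_x(\xi)=\psi(\xi)(x)$. For connected $G$ this is the notion of \cite[Section 3.1]{MPR}. We allow disconnected groups because they occur as isotropy groups. By \eqref{flow}, invariant sections commute with $\psi(\xi)$, and $\lcf\psi(\xi),\psi(\eta)\rcf=-\psi([\xi,\eta])$.

Identify $TG$ with $G\times\g$ by means of the left Maurer--Cartan form $\theta$. Then $TG$ acts on $A$ by
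$$\Phi^T((g,\xi),a_x)=\Phi_g(a_x+\psi_x(\xi)).$$
If $G$ acts freely and properly on $M$, then $A/TG$ is a Lie algebroid over $M/G$ and $A\to A/TG$ is a Lie algebroid epimorphism \cite[Theorem 3.6]{MPR}. The proof given there uses connectedness only to obtain properties which we have put in the definition. A form descends to $A/TG$ if it is {\it basic}, that is, invariant and annihilated by every $i_{\psi(\xi)}$.

The action is {\it Hamiltonian} if it preserves $\Omega$ and there is a smooth equivariant map $J:M\to\g^*$ with $\psi(\xi)=\cH_{J_\xi}$, where $J_\xi=\langle J,\xi\rangle$. In this case
\begin{equation}\label{mom}
\Omega(\psi(\xi),a)=\langle TJ(\rho(a)),\xi\rangle,\qquad
\Omega(\psi(\xi),\psi(\eta))=J_{[\xi,\eta]}.
\end{equation}

\begin{lemma}\label{PhiT}
The map $\Phi^T$ is a Lie algebroid morphism from the product $TG\times A\to G\times M$ to $A$. For a Hamiltonian action, $(\Phi^T)^*\Omega=\Omega-d\langle J,\theta\rangle$.
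\end{lemma}

\begin{proof}
The map is compatible with the anchors. The sections $k_\xi=(\xi^L,-\psi(\xi))$, with $\xi^L$ left invariant, are related to $0$. For $X\in\Gamma(A)$, the section $\widetilde X(g,x)=(0,(\Phi_g^*X)(x))$ is related to $X$. These sections span $TG\times A$, and by \eqref{flow}
$$\lcf k_\xi,k_\eta\rcf=k_{[\xi,\eta]},\qquad \lcf k_\xi,\widetilde X\rcf=0,\qquad \lcf\widetilde X_1,\widetilde X_2\rcf=\widetilde{\lcf X_1,X_2\rcf}.$$
So $\Phi^T$ is a morphism. By \eqref{mom}, both sides of the stated identity take the value $\Omega(a,b)+dJ_\xi(b)-dJ_\eta(a)+J_{[\xi,\eta]}$ on the pair $(\xi,a),(\eta,b)$.
\end{proof}

\section{A normal form in the presence of a momentum map}

In this section and the next one, $G$ acts on $(A,\Omega)$ in a Hamiltonian way, and properly on $M$. Fix $x\in M$ and put $\mu=J(x)$, $H=G_x$ and $\n=\ker\psi_x\subset\h$. Since $H$ is compact, there are $H$-invariant splittings
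$$\h=\n\oplus\fl,\qquad \g_\mu=\h\oplus\m,\qquad \g=\g_\mu\oplus\q .$$
Put $\p=\m\oplus\q$. We regard the duals of the summands as subspaces of $\g^*$. The symbol $\perp$ denotes the $\Omega$-orthogonal, and a superscript $H$ denotes fixed points.

\subsection{The transversal}

\begin{lemma}\label{trans}
There exist an $H$-invariant subspace $V\subset A_x$, an equivariant linear injection $j:\m^*\to A_x$ and an $H$-invariant submanifold $S\ni x$, transverse to the anchor, with the following properties.
\begin{enumerate}
\item[(i)] There is an orthogonal decomposition into four symplectic subspaces
$$A_x=\psi_x(\q)\oplus\big(\psi_x(\m)\oplus j(\m^*)\big)\oplus V\oplus(A_S)_x,$$
where $j(\m^*)$ is isotropic and $\Omega(\psi_x(\xi),j\nu)=\nu(\xi)$ for $\xi\in\g$. The anchor maps the sum $\Sigma$ of the first three isomorphically onto a complement of $T_xS$.
\item[(ii)] The restriction $\Omega_S$ of $\Omega$ to $A_S$ is nondegenerate. The map $J_S=(J-\mu)|_S$ takes values in $\h^*$ and is a momentum map for the action of $H$ on $A_S$.
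\item[(iii)] For $\xi\in\n$, the section $\psi(\xi)|_S$ of $A_S$ is central.
\item[(iv)] The map $\psi_s$ is injective on $\fl$ for all $s\in S$. There are equivariant coordinates $(\lambda,w)\in\fl^*\times W$ on $S$, centred at $x$, in which
$$J_S(\lambda,w)=\lambda+c(\lambda,w),\qquad c(\lambda,w)\in\n^*.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) and (ii). Let $K=\ker\rho_x$. By \eqref{mom}, $\psi_x(\g)\subset K^\perp$. Moreover, $\rho_x\psi_x$ is injective on $\p$. So we may choose an invariant complement $\Sigma$ of $K\cap K^\perp$ in $K^\perp$ which contains $\psi_x(\p)$. It is symplectic and $K\subset\Sigma^\perp$. Hence $\rho$ is injective on $\Sigma$ and $\rho(\Sigma)\cap\rho(\Sigma^\perp)=0$.

By \eqref{mom}, $\psi_x(\q)$ is symplectic, and $\psi_x(\m)$ is an isotropic subspace of its orthogonal $\Sigma'$ in $\Sigma$. An invariant compatible complex structure on $\Sigma'$ maps $\psi_x(\m)$ to an isotropic subspace in duality with it. This defines $j$. Let $V$ be the orthogonal of $\psi_x(\m)\oplus j(\m^*)$ in $\Sigma'$.

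Let $J_\p$ be the $\p^*$-component of $J$. By \eqref{mom}, $T_xJ_\p$ vanishes on $\rho(\Sigma^\perp)$ and maps $\rho(\Sigma)$ onto $\p^*$. Thus the level set $M'$ of $J_\p$ through $x$ is a submanifold near $x$, with
$$\rho(\Sigma^\perp)\subset T_xM',\qquad T_xM'+\rho(\Sigma)=T_xM.$$
Choose an invariant complement of $T_xM'\cap\rho(\Sigma)$ in $T_xM'$ which contains $\rho(\Sigma^\perp)$. Let $S$ be the image of a small ball in it under the exponential map of an invariant metric on $M'$. Then $T_xM=\rho(\Sigma)\oplus T_xS$ and $\rho^{-1}(T_xS)=\Sigma^\perp$. Since $S$ is invariant, the sections $\psi(\eta)$, $\eta\in\h$, restrict to $A_S$. After shrinking $S$, this gives (i) and (ii).

(iii) Let $D:T_xS\to\Sigma^\perp$ be the derivative of $\psi(\xi)|_S$ at its zero $x$. By \eqref{linear}, $\xi$ acts on $\Sigma^\perp$ by $D\rho$ and on $T_xS$ by $\rho D$. The operator $D\rho$ is infinitesimally symplectic and vanishes on $K$. So its image lies in $K^\perp\cap\Sigma^\perp=K\cap K^\perp$. Therefore $\rho D\rho=0$, and both $D\rho$ and $\rho D$ have square zero. They are skew-symmetric for $H$-invariant inner products, so they vanish. Near $x$, the bundle $A_S$ is equivariantly isomorphic to $T_xS\times\Sigma^\perp\to T_xS$. Hence, after shrinking $S$, $\exp(t\xi)$ acts trivially on $A_S$ for all $\xi\in\n$.

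(iv) The map $\psi_x$ is injective on $\fl$, and this persists near $x$. Let $\lambda$ and $c$ be the components of $J_S$ in $\fl^*$ and $\n^*$. By \eqref{mom}, applied to $A_S$,
\begin{equation}\label{lambda}
T_x\lambda(\rho(\Sigma^\perp))=\fl^*,\qquad T_xc(\rho(\Sigma^\perp))=0.
\end{equation}
So $\lambda$ is a submersion at $x$. Take $W=\ker T_x\lambda$, and let $w$ be the inverse of the exponential map followed by an equivariant projection onto $W$.
\end{proof}

\subsection{The local model}
Let $\omega_V$ be the symplectic form of $V$, and let $J_V:V\to\h^*$ be given by $J_V(v)(\eta)=\frac12\omega_V(\eta v,v)$. Put $E=\m^*\times V$. On the product Lie algebroid
$$\widehat A=TG\times TE\times A_S\to G\times E\times S$$
consider the closed $2$-section
$$\widehat\Omega=\omega_V+\Omega_S-d\langle\kappa,\theta\rangle,\qquad \kappa(\nu,v,s)=\mu+\nu+J_V(v)+J_S(s).$$
The group $G$ acts by left translations, with generating sections $(\xi^R,0,0)$, where $\xi^R$ is right invariant. The group $H$ acts by $h(g,e,s)=(gh^{-1},he,hs)$, with generating sections $(-\eta^L,\eta_E,\psi(\eta))$. Both actions preserve $\langle\kappa,\theta\rangle$. By Cartan's formula, $\widehat\Omega$ is $H$-basic and $i_{(\xi^R,0,0)}\widehat\Omega=d\langle Coad_g\kappa,\xi\rangle$. Therefore the quotient
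$$A_Y=\widehat A/TH\to Y=G\times_H(E\times S)$$
inherits a closed $2$-section $\Omega_Y$, an action of $G$ with generating sections $\psi_Y(\xi)$, and a map
$$J_Y[g,\nu,v,s]=Coad_g\,\kappa(\nu,v,s)$$
such that $i_{\psi_Y(\xi)}\Omega_Y=d(J_Y)_\xi$. Let $o=[1,0,x]$.

\begin{theorem}[Normal form]\label{normal}
Over $G$-invariant neighbourhoods of $o$ and $x$ there is an equivariant Lie algebroid isomorphism $A_Y\to A$ which takes $o$, $\Omega_Y$, $\psi_Y$ and $J_Y$ to $x$, $\Omega$, $\psi$ and $J$.
\end{theorem}

\begin{proof}
{\it First step: the Lie algebroid.} By extending and averaging, choose an $H$-equivariant linear map $e\mapsto\sigma_e$ from $E$ to the compactly supported sections of $A$, with $\sigma_{(\nu,v)}(x)=j\nu+v$. Consider the section $\sigma(e,y)=(0,\sigma_e(y))$ of $TE\times A\to E\times M$. Its time-one flow, followed by the projection onto $A$, is a Lie algebroid morphism $\Theta:TE\times A\to A$. Since $\sigma$ vanishes where $e=0$, \eqref{linear} gives
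$$\Theta(\dot e,a)=a+\sigma_{\dot e}(y),\qquad \dot e\in T_0E,\ a\in A_y.$$
The section $\sigma$ is invariant under the diagonal action of $H$, so it commutes with the generating sections $(\eta_E,\psi(\eta))$. Hence $\Theta$ is $H$-equivariant and takes $(\eta_E,\psi(\eta))$ to $\psi(\eta)$.

By Lemma \ref{PhiT}, $\widehat\Xi=\Phi^T\circ(\mathrm{id}\times\Theta):\widehat A\to A$ is a Lie algebroid morphism. It is $H$-invariant and annihilates the generating sections of $H$. So it descends to a morphism $\Xi:A_Y\to A$, which is $G$-equivariant and takes $\psi_Y$ to $\psi$. The fibre of $A_Y$ at $o$ is $\p\oplus E\oplus(A_S)_x$, and there
$$\Xi(\xi,\nu,v,a)=\psi_x(\xi)+j\nu+v+a.$$
By Lemma \ref{trans}(i), this map is bijective, and the base map embeds a neighbourhood of $(0,x)$ in $E\times S$ as an $H$-invariant submanifold complementary to the orbit. By the tube theorem for proper actions, $\Xi$ is an isomorphism over invariant neighbourhoods.

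\medskip
{\it Second step: the symplectic-like section.} The $2$-section $\beta=\widehat\Xi^*\Omega-\widehat\Omega$ is closed, $G$-invariant and $H$-basic. By Lemma \ref{PhiT}, its pullback to $TG\times\{0\}\times A_S$ is zero. At $(1,0,x)$, both $\widehat\Xi^*\Omega$ and $\widehat\Omega$ take the value $-\nu(\xi')+\omega_V(v,v')$ on the pair $(0,\nu,v,0)$, $(\xi',\nu',v',a')$. Thus $\beta$ vanishes at this point.

Let $m_t:\widehat A\to\widehat A$ be the morphism induced by $e\mapsto te$, and define
$$\alpha_{(g,e,s)}(u)=\int_0^1\beta_{(g,te,s)}\big((0,e,0),m_tu\big)\,dt.$$
Formula \eqref{flow}, for the Euler vector field of $E$, gives $d\alpha=\beta-m_0^*\beta=\beta$. The maps $m_t$ commute with $G\times H$ and preserve the generating sections of $H$. So $\alpha$ is $G$-invariant and descends to $A_Y$. It vanishes where $e=0$.

The sections $\Omega_t=\Omega_Y+t\,d\alpha$, $0\le t\le1$, agree at $o$ with $\Omega_1=\Xi^*\Omega$. Hence they are nondegenerate on an invariant neighbourhood of $o$. Define $X_t$ by $i_{X_t}\Omega_t=-\alpha$. It is invariant and vanishes where $e=0$. Its flow $\varphi_t$ therefore exists up to time $1$ over an invariant neighbourhood of $o$, is equivariant, preserves $\psi_Y$, and fixes the base points with $e=0$. By \eqref{flow}, $\varphi_t^*\Omega_t$ is constant. So $\Xi\circ\varphi_1$ takes $\Omega_Y$ to $\Omega$ and $\psi_Y$ to $\psi$.

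Finally, the pullback of $J$ differs from $J_Y$ by a first integral which vanishes where $e=0$. The directions of $E$ lie in the image of the anchor, so this difference is zero near the orbit.
\end{proof}

From now on we identify $A$ with $A_Y$ near the orbit, and we shrink $E$ and $S$ to invariant neighbourhoods of $0$ and $x$ when necessary.

\begin{corollary}\label{level}
In a $G_\mu$-invariant neighbourhood of $x$,
$$J^{-1}(\mu)=G_\mu\times_H(\{0\}\times Z),\qquad Z=\{(v,s)\in V\times S: J_V(v)+J_S(s)=0\}.$$
\end{corollary}

\begin{proof}
The map $\q\times\g_\mu^*\to\g^*$, $(\zeta,\gamma)\mapsto Coad_{\exp\zeta}(\mu+\gamma)$, is a local diffeomorphism at $0$. Let $O\subset\q$ be a small invariant ball. The points $[g\exp\zeta,\nu,v,s]$ with $g\in G_\mu$, $\zeta\in O$ and $(\nu,v,s)$ near $(0,0,x)$ form a $G_\mu$-invariant open set. On it, $J=\mu$ if and only if $\zeta=0$ and $\nu+J_V(v)+J_S(s)=0$. Since $\nu\in\m^*$ and the other two terms lie in $\h^*$, the result follows.
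\end{proof}

\subsection{The residual momentum map}
We will use the chart $(\zeta,\nu,v,s)\mapsto[\exp\zeta,\nu,v,s]$, with $\zeta\in\p$ small. In it, $A=T\p\times TE\times A_S$, the section $\Omega$ is the restriction of $\widehat\Omega$, and $H$ acts diagonally. Where $\zeta=0$,
\begin{equation}\label{psi}
\psi(\xi)=(\xi,0,0)\ \text{ for }\xi\in\p,\qquad \psi(\eta)=(0,\eta_E,\psi(\eta)|_S)\ \text{ for }\eta\in\h .
\end{equation}
At a point $y=(0,0,v,s)$ with $v\in V^H$ and $J_S(s)=0$, we have $T_vJ_V=0$, and so
\begin{equation}\label{TJ}
T_yJ(\dot\zeta,\dot\nu,\dot v,\dot s)=coad_{\dot\zeta}\,\mu+\dot\nu+T_sJ_S(\dot s)\in\q^*\oplus\m^*\oplus\h^*.
\end{equation}

Let $F_x$ be the common zero set of the vector fields $\xi_M$, $\xi\in\n$. The {\it residual momentum map} at $x$ is the germ
$$c_x:F_x\to\n^*,\qquad c_x(y)=(J(y)-\mu)|_\n .$$
It involves no choices.

\begin{proposition}\label{residual}
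\begin{enumerate}
\item[(i)] Near $x$, the set $F_x$ is a submanifold, and $c_x$ is the composite of a submersion $F_x\to S$ with the map $c$ of Lemma \ref{trans}.
\item[(ii)] For $\xi\in\n$, the function $(\zeta,\nu,v,s)\mapsto c(s)(\xi)$ is central for $A$. Its Hamiltonian section is $(0,0,\psi(\xi)|_S)$, which vanishes at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $\n$ acts trivially on $S$, the set $F_x$ consists of the points for which $\zeta$, $\nu$ and $v$ are annihilated by $\n$. At such a point and for $\xi\in\n$, we have $Ad_{\exp(-\zeta)}\xi=\xi$ and $J_V(v)(\xi)=0$. Hence $J_\xi=\mu(\xi)+c(s)(\xi)$.

(ii) The section $z=(0,0,\psi(\xi)|_S)$ is central by Lemma \ref{trans}(iii). Since $\rho(z)=0$ and $\theta(z)=0$, we have $i_z\widehat\Omega=i_{\psi(\xi)}\Omega_S=d\langle c,\xi\rangle$.
\end{proof}

\section{Singular reduction of symplectic-like Lie algebroids}

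\subsection{The general case}
For $y\in J^{-1}(\mu)$ with isotropy group $H$, put
$$\cB_y=\{a\in A_y^H: TJ(\rho(a))=0\},\qquad \cN_y=\psi_y(\g_\mu^H)\subset\cB_y,\qquad r(y)=\dim\psi_y(\h^H).$$
The reduced algebroid is the family of vector spaces
$$A_\mu=\Big(\bigsqcup_{y\in J^{-1}(\mu)}\cB_y/\cN_y\Big)\Big/G_\mu\longrightarrow M_\mu .$$
An {\it orbit type set} is the subset of $M_\mu$ on which the $G_\mu$-conjugacy class of $G_y$ is prescribed. A {\it piece} $P$ is the subset of an orbit type set on which $r$ is prescribed too. We denote its preimage in $J^{-1}(\mu)$ by $\widetilde P$.

A function on a subset of $M_\mu$ is smooth if it is locally the function $\bar f$ induced by a $G_\mu$-invariant smooth function $f$ on an open subset of $M$. A local section $X$ of $A$ is {\it admissible} for $P$ if it is $G_\mu$-invariant and $\rho(X)J=0$ on $\widetilde P$. Then $X(y)\in\cB_y$ for $y\in\widetilde P$, so $X$ induces a section $\bar X$ of $A_\mu|_P$. The smooth sections are those which are locally of this form.

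\begin{theorem}[Singular reduction]\label{main}
Consider any proper Hamiltonian action on a symplectic-like Lie algebroid, and any $\mu\in\g^*$.
\begin{enumerate}
\item[(i)] The pieces form a locally finite partition of $M_\mu$ into locally closed sets.
\item[(ii)] For each piece $P$, the formulas
$$\lcf\bar X_1,\bar X_2\rcf=\overline{\lcf X_1,X_2\rcf},\quad
\rho(\bar X)\bar f=\overline{\rho(X)f},\quad
\Omega_\mu(\bar X_1,\bar X_2)=\overline{\Omega(X_1,X_2)}$$
are well defined and make $A_\mu|_P$ a laminated symplectic-like Lie algebroid.
\item[(iii)] If $f\in C^\infty(M)$ is $G$-invariant, then the flow of $\rho(\cH_f)$ preserves $\widetilde P$, the section $\cH_f$ is admissible, and $\overline{\cH_f}=\cH_{\bar f}$. In particular, $f\mapsto\bar f$ preserves Poisson brackets.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $x\in\widetilde P$ and use Corollary \ref{level}. The isotropy group of $[g,0,v,s]$ is $gH_{(v,s)}g^{-1}$. A representation of a compact group has finitely many orbit types and $r\le\dim\g$, so the partition is locally finite. A compact Lie group is not isomorphic to a proper closed subgroup of itself, and $J_V=0$ on $V^H$. Hence the orbit type set of $x$ is, near $[x]$, identified with
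$$\{J_S=0\}\subset Q=V^H\times S^H .$$

{\it First step: the local model of $P$.} The bundle $\cA=TV^H\times A_S^H\to Q$ is a Lie subalgebroid of $A$, since its sections extend to $H$-invariant sections of $TV\times A_S$. It is symplectic-like, because the fixed space of a compact group in a symplectic representation is symplectic. On $Q$, the values of $J_S=\lambda+c$ are $H$-invariant, so they are determined by their restrictions to $\h^H=\fl^H\oplus\n^H$. For $\eta\in\h^H$, the Hamiltonian section of $\langle J_S,\eta\rangle$ in $\cA$ is $\psi(\eta)$. It is central, because $H$ acts trivially on $\cA$.

Since $\psi$ is injective on $\fl^H$, the map $d\lambda:\cA\to(\fl^H)^*$ is fibrewise surjective. Thus $R=\{\lambda=0\}\subset Q$ is a submanifold transverse to the anchor of $\cA$, and $\cA_R=\psi(\fl^H)^\perp$. Here and below, orthogonals are taken in $\cA$. The subbundle $\psi(\fl^H)$ is spanned by central sections. So it is an ideal of $\cA_R$ with zero anchor, and it is the kernel of $\Omega$ on $\cA_R$. Therefore
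$$A'=\cA_R/\psi(\fl^H)\to R$$
is a symplectic-like Lie algebroid. The components of $c|_R$ are central functions for $A'$, whose Hamiltonian sections are the classes of $\psi(\xi)$, $\xi\in\n^H$.

Now $r(x)=\dim\fl^H$. So a point $y\in R$ with $c(y)=0$ satisfies $r(y)=r(x)$ if and only if $\psi_y(\n^H)\subset\psi_y(\fl^H)$. Consequently, $P$ is identified near $[x]$ with
$$C=\{y\in R: c(y)=0,\ (d^{A'}c)(y)=0\}.$$
By Lemma \ref{central}, $C$ is closed and saturated in $R$. This completes the proof of (i).

\medskip
{\it Second step: fibres, functions and sections.} For $y\in Q\cap J^{-1}(\mu)$, formulas \eqref{psi} and \eqref{TJ} give
\begin{equation}\label{fibre}
\cB_y=\psi_y(\m^H)\oplus\psi_y(\h^H)^\perp,\qquad \cN_y=\psi_y(\m^H)\oplus\psi_y(\h^H).
\end{equation}
If $y\in C$, then $\psi_y(\h^H)=\psi_y(\fl^H)$, and so $\cB_y/\cN_y=A'_y$.

A section of $A'$ lifts to $\cA_R$. We extend the lift along $E\times S$, average it over $H$, and then extend it $G$-invariantly. By \eqref{fibre}, the result is admissible. Functions on $R$ extend in the same way, so $P$ and $C$ have the same smooth functions.

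Conversely, let $X$ be admissible and let $\{\xi_k\}$ be a basis of $\m^H$. Project $X|_R$ onto the subbundle $\psi(\m^H)\oplus\cA_R$ of $A|_R$, and extend the components to a neighbourhood of $x$. We obtain smooth functions $f_k$ and a section $X'$ of $A$, with values in $\cA_R$ along $R$, such that
\begin{equation}\label{decomp}
X-\sum_kf_k\psi(\xi_k)=X'\quad\text{on }C.
\end{equation}
Hence $A_\mu|_P$ and $A'|_C$ have the same smooth sections.

\medskip
{\it Third step: the operations.} Let $X_1,X_2$ be admissible, and decompose them as in \eqref{decomp}. The local flows of $\rho(X_i')$ preserve $C$. By Lemma \ref{leibniz},
$$\Big[\!\!\Big[X_1-\sum_kf_{1k}\psi(\xi_k),\ X_2-\sum_kf_{2k}\psi(\xi_k)\Big]\!\!\Big]=\lcf X_1',X_2'\rcf\quad\text{on }C.$$
The sections $X_i$ commute with $\psi(\xi_k)$, and $[\xi_k,\xi_l]\in\g_\mu^H$. So at $y\in C$ the left-hand side equals $\lcf X_1,X_2\rcf$ modulo $\cN_y$. It follows that $\lcf X_1,X_2\rcf$ is admissible and that its class is the bracket in $A'|_C$. If $f$ is $G_\mu$-invariant, then $\rho(X)f=\rho(X')f$ on $C$. Finally, $\Omega(\cN_y,\cB_y)=0$ by \eqref{mom}, so $\Omega(X_1,X_2)=\Omega(X_1',X_2')$ on $C$. This proves (ii).

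For (iii), $\cH_f$ is $G$-invariant and $\rho(\cH_f)J_\xi=-\xi_Mf=0$. Its flow commutes with $G$ and preserves $J$ and $\psi$, so it preserves $\widetilde P$. The identity $\overline{\cH_f}=\cH_{\bar f}$ follows from (ii).
\end{proof}

\begin{remark}
If $G_\mu$ acts freely on $J^{-1}(\mu)$, there is a single piece and $C=R$. Then $A_\mu$ is the reduced algebroid of \cite[Theorem 3.11]{MPR}.
\end{remark}

The closed sets in Theorem \ref{main} cannot be replaced by any smaller class of spaces.

\begin{example}\label{closed}
Let $C$ be a closed subset of a manifold $N$, and choose $f\in C^\infty(N)$ with $f^{-1}(0)=C$. Regard the unit sphere $(\mathbb S^2,\omega)$ as a coadjoint orbit of $SO(3)$, and put
$$M=\mathbb S^2\times\mathbb S^2\times N,\qquad A=T(\mathbb S^2\times\mathbb S^2)\times N,\qquad \Omega=\omega\oplus e^f\omega .$$
Since $d^Af=0$, this is a symplectic-like Lie algebroid. Its anchor is injective. The diagonal action of $SO(3)$ is Hamiltonian, and its only equivariant momentum map is $J(p,q,z)=p+e^{f(z)}q$. The zero level is $\{q=-p,\ z\in C\}$. Hence $M_0$ is homeomorphic to $C$, which may be a Cantor set.
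\end{example}

\subsection{The tame case}
A {\it Whitney stratification} of $M_\mu$ is a locally finite partition into connected locally closed sets which, with their smooth functions, are manifolds. It must satisfy the frontier condition, and Whitney's condition (b) in local embeddings into Euclidean space which induce the smooth functions. The choice of embedding is immaterial \cite[Section 1.4]{Pf}.

\begin{definition}
The reduction at $\mu$ is {\it stratified} if the connected components of the orbit type sets form a Whitney stratification of $M_\mu$, and $A_\mu$ has constant rank on each of them.
\end{definition}

By \eqref{fibre}, the rank of $A_\mu$ along an orbit type set is locally $\operatorname{rank}\cA-2r$. So the second condition says that $r$ is constant on each stratum. The strata are then open in the pieces, and by Theorem \ref{main} {\it the restriction of $A_\mu$ to each stratum is an ordinary symplectic-like Lie algebroid}. Thus ``stratified'' is the full analogue of the conclusion of Sjamaar and Lerman.

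We call $x$ {\it tame} if the germ $c_x$ is a submersion onto a vector subspace $U$ of $\n^*$. The case $c_x=0$ is allowed.

\begin{theorem}\label{tame}
Suppose that every point of $J^{-1}(\mu)$ is tame. Then the components of the orbit type sets form a Whitney stratification of $M_\mu$. Near $[x]$, the space $M_\mu$ is isomorphic to a neighbourhood of the vertex in $\Gamma/H$, where
$$\Gamma=\{(v,w)\in V\times W_0: J_V(v)|_\n\in U\}$$
and $W_0$ is a representation of $H$. If $c_x=0$ for all $x\in J^{-1}(\mu)$, the reduction at $\mu$ is stratified.
\end{theorem}

\begin{proof}
By Proposition \ref{residual}(i), $c$ is a submersion onto $U$ near $x$. By \eqref{lambda}, $J_S$ is then a submersion onto the invariant subspace $U'=\fl^*\oplus U$. So there are equivariant coordinates $(u,w)\in U'\times W_0$ on $S$ with $J_S(u,w)=u$. Let $\pi:\h^*\to U'$ be an equivariant projection. The set $Z$ of Corollary \ref{level} lies in the invariant submanifold $\{u=-\pi J_V(v)\}$. This is a graph over $V\times W_0$, and in it $Z$ corresponds to $\Gamma$. Invariant smooth functions on the graph extend to invariant smooth functions near the orbit. This gives the local model.

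The rest of the argument follows \cite{SL}. Write $V\times W_0=L\oplus L'$, where $L$ is the fixed subspace and $L'$ is its invariant complement. Since $J_V$ does not depend on the component in $L$, we have $\Gamma=L\times\Gamma'$ for an algebraic cone $\Gamma'\subset L'$. Let the components of $\chi:L'\to\R^k$ generate the invariant polynomials, with $\chi(0)=0$. This map is proper and separates orbits. By Schwarz's theorem \cite{Sch}, every invariant smooth function on $L\oplus L'$ is a smooth function of $\mathrm{id}\times\chi$. So a neighbourhood of $[x]$ is identified, together with its smooth functions, with $L_\epsilon\times\chi(\Gamma'_\epsilon)$. The subscript denotes intersection with a small invariant open ball.

In this neighbourhood the orbit type sets are $L_\epsilon\times\Delta_i$, for finitely many semialgebraic sets $\Delta_i$. The one through $[x]$ is $L_\epsilon\times\{0\}$. Since $x$ is arbitrary, every orbit type set is locally a manifold. Hence the sets $L_\epsilon\times\Delta_i$, and therefore the $\Delta_i$, are locally submanifolds. Each $\Delta_i$ has finitely many components, all semialgebraic, which gives local finiteness.

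Every stratum meets the neighbourhood in a union of sets $L_\epsilon\times\Delta$, with $\Delta$ such a component. So its closure contains either all of $L_\epsilon\times\{0\}$ or none of it. Thus the closure of a stratum meets any other stratum in an open and closed subset. This is the frontier condition.

A semialgebraic submanifold $\Delta$ satisfies condition (b) over any single point of its frontier \cite[Section 9.7]{BCR}. The tangent spaces of $L_\epsilon\times\Delta$ contain $L$, so condition (b) holds for the pair $(L_\epsilon\times\Delta,L_\epsilon\times\{0\})$ as well.

Finally, if $c_x=0$, then $c=0$ and hence $\psi(\n)|_S=0$ near $x$. By \eqref{psi}, $r=\dim\fl^H$ near $[x]$ on its orbit type set.
\end{proof}

\subsection{The rigid case}
We call $(A,\Omega)$ {\it rigid} if every locally defined central function is constant near each zero of its Hamiltonian section. This property does not involve a group.

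\begin{theorem}\label{rigid}
For a symplectic-like Lie algebroid $(A,\Omega)$ over $M$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $(A,\Omega)$ is rigid.
\item[(ii)] For every $k\ge1$ and every proper Hamiltonian action on the restriction of $A^k=A\times\dots\times A$ to an open subset of $M^k$, the reduction at every $\mu$ is stratified.
\item[(iii)] The same holds for $k=2$, circle actions and $\mu=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). On a rigid algebroid all the germs $c_x$ vanish, by Proposition \ref{residual}, and Theorem \ref{tame} applies. Rigidity passes to open subsets. So it is enough to show that a product $A_1\times A_2$ of rigid algebroids is rigid. Note that first integrals of a rigid algebroid are locally constant.

Let $f$ be central on a connected product neighbourhood of $(x_1,x_2)$, and suppose that $\cH_f=(z_1,z_2)$ vanishes at that point. For $X\in\Gamma(A_1)$ and fixed $y_2$,
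$$0=\lcf(X,0),(z_1,z_2)\rcf=\big(\lcf X,z_1(\cdot,y_2)\rcf,\ \rho(X)z_2(\cdot,y_2)\big).$$
Thus $f(\cdot,y_2)$ is central for $A_1$, and the vector-valued function $z_2(\cdot,y_2)$ is a first integral. So $z_2$ depends only on $y_2$. In the same way, $f(y_1,\cdot)$ is central and $z_1$ depends only on $y_1$. Rigidity, applied to $f(\cdot,x_2)$ and $f(x_1,\cdot)$, shows that $z_i=0$ near $x_i$. Then $f$ is a first integral in each variable, so it is constant near $(x_1,x_2)$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Every central function is a momentum map for the trivial circle action. Let $f$ be central on a connected open set $O$, with $\cH_f(x)=0$. Take $J(y_1,y_2)=f(y_1)-f(y_2)$ on $O\times O$. There is one orbit type, so the diagonal lies in one stratum of $J^{-1}(0)$. Hence $r(y,y)=r(x,x)=0$ for all $y\in O$, which means that $d^Af=0$.

Suppose that $T_yf\neq0$ for some $y\in O$. Choose $b\in C^\infty(\R)$ whose zero set is a Cantor set containing $f(y)$. Then $J(y_1,y_2)=b(f(y_1))$ is a first integral, and so it is a momentum map for the trivial action. Infinitely many components of its zero level meet every neighbourhood of $(y,y)$. This contradicts (iii). So $f$ is constant.
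\end{proof}

\begin{corollary}\label{cases}
For a proper Hamiltonian action, the reduction at $\mu$ is stratified in each of the following cases.
\begin{enumerate}
\item[(a)] The anchor is surjective.
\item[(b)] The anchor is bijective over a dense subset of $M$.
\item[(c)] The anchor is injective over a dense subset of $M$, and $\mu$ is a regular value of $J$. By Sard's theorem, this covers almost every $\mu$.
\item[(d)] The value $\mu$ is regular, and $TJ\circ\rho$ has constant rank along $J^{-1}(\mu)$.
\item[(e)] The Lie algebra $\ker\psi_x$ is zero or semisimple for every $x\in J^{-1}(\mu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $f$ be central, with $\cH_f(x)=0$. In case (a) the leaves are open, so $\cH_f=0$ near $x$ by Lemma \ref{central}. In cases (b) and (c), $\cH_f=0$ because $\rho(\cH_f)=0$. In cases (a) and (b) the anchor is surjective over a dense set, so $Tf=0$ near $x$. Hence $A$ is rigid in these two cases.

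If $\mu$ is regular, \eqref{TJ} shows that $T_xc$ is onto $\n^*$. So every $x\in J^{-1}(\mu)$ is tame, and it remains to check that $r(y)=\dim\fl^H$ for $y\in Q\cap J^{-1}(\mu)$ near $x$. In case (c), Proposition \ref{residual}(ii) and the previous paragraph give $\psi(\n)|_S=0$, which suffices. In case (d), $\psi_y$ has the same rank as $T_yJ\circ\rho$, by \eqref{mom}. Then \eqref{psi} forces $\psi_y(\h)=\psi_y(\fl)$, and we take $H$-invariants.

In case (e), note that $c$ is equivariant and $\n$ acts trivially on $S$. So $c(s)$ annihilates $[\n,\n]=\n$, and Theorem \ref{tame} applies.
\end{proof}

Recall that a $b^m$-symplectic manifold with critical hypersurface $\mathcal Z$ is a symplectic-like Lie algebroid $A={}^{b^m}TM$. Near $\mathcal Z=\{z_1=0\}$ it has the frame $z_1^m\partial_{z_1},\partial_{z_2},\dots,\partial_{z_{2n}}$, and away from $\mathcal Z$ it is $TM$.

\begin{corollary}\label{bm}
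Let a connected Lie group act properly on a $b^m$-symplectic manifold with cooriented critical hypersurface $\mathcal Z$, in a Hamiltonian way and with smooth momentum map. Then the reduction at every $\mu$ is stratified. Each stratum is $b^m$-symplectic, and its critical hypersurface, possibly empty, is its intersection with the image of $\mathcal Z$. Near a point of this image,
$$M_\mu\cong\big(J_V^{-1}(0)/H\big)\times S,$$
where $S$ is a $b^m$-symplectic surface.
\end{corollary}

\begin{proof}
The first claim is Corollary \ref{cases}(b). If $x\notin\mathcal Z$, then $S$ is a point and $A'=TV^H$.

Let $x\in\mathcal Z$. Then $K=\ker\rho_x$ is the line spanned by $z_1^m\partial_{z_1}$. So $S$ is a surface transverse to $\mathcal Z$, and $A_S={}^{b^m}TS$. The compact group $H$ preserves the coorientation, so it acts trivially on the conormal line of $\mathcal Z$ at $x$. It therefore acts trivially on $K$, which is the $(m-1)$-th tensor power of that line, and on $T_x(S\cap\mathcal Z)\cong(A_S)_x/K\cong K^*$. Hence $H$ acts trivially on $T_xS$, on $S$ and, by density, on $A_S$. Density also gives $\psi(\h)|_S=0$ and $J_S=0$. Corollary \ref{level} now gives the product decomposition. In the proof of Theorem \ref{main} we have $C=V^H\times S$ and $A'=TV^H\times{}^{b^m}TS$.
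\end{proof}

\section{The singular reduction of the canonical cover}

Now let $A\to M$ be any Lie algebroid, and let $\tau_*:A^*\to M$ be its dual bundle. The canonical cover is the Lie algebroid
$${\mathcal T}^AA^*=\{(a,u)\in A\times TA^*:\rho(a)=T\tau_*(u)\}\to A^*,$$
with anchor $(a,u)\mapsto u$. Its symplectic-like section is $\Omega_A=-d\lambda_A$, where $\lambda_A(a,u)=\alpha(a)$ for $u\in T_\alpha A^*$. An action of a connected group $G$ on $A$ by complete lifts induces a Hamiltonian action on ${\mathcal T}^AA^*$, with
$$\psi^T(\xi)=(\psi(\xi),\xi_{A^*}),\qquad J(\alpha_x)(\xi)=\alpha_x(\psi_x(\xi)).$$
This construction is given in \cite[Section 4]{MPR}, and it does not use freeness. If the action on $M$ is proper, so is the action on $A^*$.

\begin{theorem}\label{cover}
Let a connected Lie group act on $A$ by complete lifts, and properly on $M$. Suppose that the anchor of $A$ is surjective, or that it is injective over a dense set. Then the reduction of ${\mathcal T}^AA^*$ is stratified at every $\mu\in\g^*$.
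\end{theorem}

\begin{proof}
The anchor of ${\mathcal T}^AA^*$ inherits either property. In the first case we apply Corollary \ref{cases}(a). In the second case all central sections of ${\mathcal T}^AA^*$ vanish. Let $S\subset A^*$ be the transversal at a point $\alpha$, and let $\xi\in\ker\psi^T_\alpha$. By Proposition \ref{residual}(ii), $\psi^T(\xi)$ vanishes on $S$. So $\psi(\xi)$ vanishes on $\tau_*(S)$, and the formula for $J$ gives $J_\xi|_S=0$. Hence $c_\alpha=0$, and Theorem \ref{tame} applies.
\end{proof}

\begin{example}\label{planes}
Let $A\to\R$ have a frame $e_1,e_2$ with
$$\rho(e_1)=t\partial_t,\qquad\rho(e_2)=0,\qquad\lcf e_1,e_2\rcf=-e_2 .$$
The anchors of $A$ and ${\mathcal T}^AA^*$ are surjective where $t\neq0$. The section $te_2$ is central, so it generates the trivial circle action. In the coordinates $(t,y_1,y_2)$ of $A^*$, the momentum map is $J=ty_2$. Thus the reduced space at $0$ is a union of two planes, with a single orbit type.

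Its pieces are $\{t=0\}$ and $\{y_2=0,\ t\ne0\}$. The reduced algebroids on them are transitive, of ranks $4$ and $2$. A submanifold over which the reduced family is a Lie algebroid must therefore be open in one piece. So the only partition into connected submanifolds of this kind consists of the plane $\{t=0\}$ and two open half-planes. It violates the frontier condition. Hence surjectivity over a dense set is not enough in Theorem \ref{cover} or in Corollary \ref{cases}(a), even if the orbit type partition is refined.
\end{example}

\section{Conclusions and future work}
Every proper Hamiltonian action on a symplectic-like Lie algebroid has a normal form around each orbit, and can be reduced at each momentum value. The pieces of the reduced space may be arbitrary closed sets. The residual momentum map is the only source of this behaviour, and rigidity is exactly the condition which gives the Sjamaar--Lerman picture on all open subsets of all powers of the algebroid.

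For an individual action, tameness is sufficient but not necessary, as Example \ref{closed} shows with $N=\R$ and $f(z)=z^2$. Two questions are left open. The first is to extend Theorem \ref{normal} to the more general momentum targets of \cite{LLSS}. The second is to describe the strata in Theorem \ref{cover} by means of canonical covers with magnetic terms, as is done in \cite{MPR} for free actions.

\end{document}
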